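# A short proof of the Komjáth–Shelah theorem on uniformly antisymmetric functions

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

How badly can a real function fail to be symmetrically continuous? The following notion, studied by Evans and Larson and by Kostyrko, describes failure at every point.

**Definition.** Let $A\subseteq\mathbf R$. We call $f:A\to\mathbf R$ *uniformly antisymmetric* if each $x\in A$ has a $d(x)>0$ such that $|f(x+h)-f(x-h)|\ge d(x)$ whenever $0<h<d(x)$ and $x\pm h\in A$.

On the whole line such a function needs at least three values by Kostyrko [10], and at least four by Ciesielski [1]. Ciesielski and Larson [3] found one with values in $\omega$, for which all the sets
$$S_x=\{h>0: f(x-h)=f(x+h)\}$$
are finite. They asked whether $|S_x|\le1$ can be achieved for every $x$. The main theorem of Komjáth and Shelah [8] answers this question: such an $f:\mathbf R\to\omega$ exists if and only if the continuum hypothesis holds. They also proved that $|\mathbf R|\ge\aleph_n$ forces $|S_x|\ge 2^n-1$ for some $x$, and showed in [9] that this bound is consistently sharp. Related partitions of vector spaces are studied in [2], and an example with bounded range is given in [5].

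In this note we give short proofs of both directions, including the bound $2^n-1$. The construction in [8], the only earlier one known to us, begins with a recursively defined coloring of the pairs of countable ordinals. From it the authors derive a coloring of finite sets under which two sets of equal color can be reconstructed from their union. This is then applied to supports in a Hamel basis. We need neither auxiliary coloring. In Section 1 we recover just one element from each of the two supports, and the ordering of the real line does the rest. In Section 2 we replace the two-stage selection of ordinals in [8] with an induction whose step is one use of the pigeonhole principle.

Some of the ingredients are old. Grouping the reals by their last basis vector and enumerating each group is due to Erdős and Kakutani [6]. Dyadic intervals are already used in [8] to match the elements of two supports. Coloring by a comparison of a well-ordering with the real ordering goes back to Sierpiński [11]. The pigeonhole step in Section 2 is the one familiar from Hilbert's cube lemma [7], and it produces the same configuration as in [8].

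Section 3 is independent of the main theorem. It reproves, by folding the line, the result of [8] that two values suffice on a countable set. (For later work on the points at which a two-valued function can be antisymmetric, see [4].) We do not treat the two theorems on finite range at the end of [8], whose proofs are already short.

**Notation.** CH is the statement $|\mathbf R|=\aleph_1$. Vector spaces are over $\mathbf Q$. Given a Hamel basis, $\operatorname{supp}(x)$ is the finite set of basis vectors with nonzero coefficient in $x$. A *monocolored pair* for $f$ is a set $\{u,v\}$ with $u\ne v$ and $f(u)=f(v)$. Thus $|S_x|$ is the number of monocolored pairs with sum $2x$. A *dyadic interval* has the form $[k2^{-j},(k+1)2^{-j})$ with $j,k$ integers. Two dyadic intervals with a common point are nested.

## 1. When $S_x$ has at most one element

**Theorem 1.** *Assume CH. Then some $f:\mathbf R\to\omega$ satisfies $|S_x|\le1$ for all $x\in\mathbf R$.*

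**Proof.** Take a Hamel basis with a well-ordering $\prec$ of type $\omega_1$. The *top* of a nonzero real is the $\prec$-largest element of its support. For each basis vector $b$, the reals with top $b$ form a countably infinite set. List it without repetition as $x^b_0,x^b_1,\dots$.

To color $x=x^b_n$, choose a dyadic interval $I$ with $I\cap\operatorname{supp}(x)=\{b\}$ and put
$$f(x)=\bigl(\,n,\ \ I,\ \ \{m<n: x^b_m<x^b_n\}\,\bigr),$$
where $<$ is the usual ordering. Give $0$ a color of its own. There are countably many colors, so we may identify them with natural numbers.

Every monocolored pair has the form $\{x^b_n,x^c_n\}$ with $c\prec b$. We show that its sum $z$ determines $b$, then $c$, then $n$.

(1) As $c\prec b$, the vector $b$ is the top of $z$.

(2) Let $I$ be the interval in the common color. It meets the two supports in $\{b\}$ and $\{c\}$, respectively. Since $b\neq c$, there is no cancellation, and $I\cap\operatorname{supp}(z)=\{b,c\}$. The dyadic intervals containing $b$ are nested, so all those that meet $\operatorname{supp}(z)$ in exactly two points meet it in the same two points. Hence $z$ determines $c$.

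(3) Suppose that $\{x^b_m,x^c_m\}$ also has sum $z$, with, say, $m<n$. By the last coordinate of $f(x^b_n)=f(x^c_n)$, the nonzero numbers $x^b_n-x^b_m$ and $x^c_n-x^c_m$ have the same sign. But their sum is $z-z=0$, a contradiction.

So no real is the sum of two different monocolored pairs. ∎

## 2. When $S_x$ is large

**Theorem 2.** *Let $n<\omega$, let $V$ be a vector space with $|V|\ge\aleph_n$, and let $f:V\to\omega$. Then for some $x\in V$ there are at least $2^n-1$ monocolored pairs with sum $2x$.*

**Proof.** We use induction on $n$, the case $n=0$ being trivial. For $n\ge1$, take a subspace $U$ of size $\aleph_{n-1}$ and a set $W$ of $\aleph_n$ vectors lying in distinct cosets of $U$.

For each $w\in W$, apply the inductive hypothesis to the coloring $u\mapsto f(u+w)$ of $U$. We get a point $x\in U$ and a family $P$ of $2^{n-1}-1$ pairs in $U$, each with sum $2x$ and monocolored for this coloring. Record $x$, $P$, and the restriction of this coloring to the finite set $\{x\}\cup\bigcup P$. There are at most $\aleph_{n-1}$ possible records, so two vectors $w\ne w'$ of $W$ have the same record.

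With $x$ and $P$ taken from this record, the pairs
$$\{x+w,\ x+w'\},\qquad\text{and}\qquad \{u+w,\ v+w'\},\ \ \{v+w,\ u+w'\}\quad\text{for }\{u,v\}\in P,$$
are monocolored for $f$, and all have sum $2x+w+w'$. Each has exactly one element in $U+w$. These elements are distinct, because the pairs in $P$ are disjoint and do not contain their midpoint $x$. We have therefore found $1+2(2^{n-1}-1)=2^n-1$ pairs with midpoint $x+(w+w')/2$. ∎

**Corollary** (Komjáth–Shelah). *CH holds if and only if some $f:\mathbf R\to\omega$ satisfies $|S_x|\le1$ for all $x\in\mathbf R$.*

**Proof.** One direction is Theorem 1. If CH fails, then Theorem 2 with $V=\mathbf R$ and $n=2$ gives, for every $f$, a point $x$ with $|S_x|\ge3$. ∎

## 3. Two values on a countable set

**Theorem 3.** *For every countable $A\subseteq\mathbf R$ there is an $f:\mathbf R\to\{-1,1\}$ such that, for each $a\in A$, we have $f(a+h)=-f(a-h)$ for all sufficiently small $h>0$. In particular, the restriction of $(1+f)/2$ to $A$ is a uniformly antisymmetric function into $\{0,1\}$.*

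**Proof.** We may assume that $A=\{a_1,a_2,\dots\}$, with repetitions allowed. Fold the line successively at the images of these points:
$$p_0(x)=x,\qquad p_n(x)=|p_{n-1}(x)-p_{n-1}(a_n)|.$$
Let $\sigma_n(x)=-1$ if $p_{n-1}(x)<p_{n-1}(a_n)$, and $\sigma_n(x)=1$ otherwise. Put $f_n=\sigma_1\cdots\sigma_n$.

By induction, $p_n$ is continuous and piecewise linear, with finitely many pieces, each of slope $\pm1$. In particular, it takes each value finitely often. The chain rule then gives $p_n'=f_n$ outside a finite set. Since $p_n\ge0$ and $p_n(a_n)=0$, there is a $d_n>0$ such that
$$p_n(a_n\pm h)=h\quad\text{and}\quad f_n(a_n\pm h)=\pm1\qquad(0<h<d_n).$$
For $m>n$ the value $\sigma_m(x)$ depends only on $p_n(x)$, so $\sigma_m(a_n+h)=\sigma_m(a_n-h)$ for these $h$. Consequently
$$f_m(a_n+h)=-f_m(a_n-h)\qquad(m\ge n,\ 0<h<d_n).$$

Let $f$ be a cluster point of the sequence $(f_m)$ in the compact product space $\{-1,1\}^{\mathbf R}$. Given $n$ and $0<h<d_n$, some $f_m$ with $m\ge n$ agrees with $f$ at both points $a_n\pm h$. Hence $f(a_n+h)=-f(a_n-h)$. ∎
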